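# Maximally sparse polynomials need not have solid amoebas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Passare and Rullgård conjectured that a Laurent polynomial whose exponents are all vertices of its Newton polytope has a solid amoeba. We disprove this conjecture. In every dimension $n\ge 11$ we construct such a polynomial whose amoeba has a bounded complement component, and in dimension $12$ the number of bounded components can be arbitrarily large. We also prove the conjecture of Anthony, Grant, Gritzmann and Rojas that the amoeba of a polynomial with $t$ terms is within Hausdorff distance $O(\log t)$ of its Archimedean tropical variety. No proof uses a computer.

## 1. Introduction

Let $f=\sum_{a\in A}c_a\zeta^a$ be a complex Laurent polynomial in $n$ variables with $t=|A|\ge2$ nonzero terms. Its Newton polytope is $\operatorname{Newt}(f)=\operatorname{conv}A$. Its *amoeba* and its *Archimedean tropical variety* are

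$$\operatorname{Amoeba}(f)=\{(\log|\zeta_1|,\dots,\log|\zeta_n|):\ \zeta\in(\mathbb C^*)^n,\ f(\zeta)=0\},$$

$$\operatorname{ArchTrop}(f)=\{\xi\in\mathbb R^n:\ \max_{a\in A}|c_a|e^{\langle a,\xi\rangle}\text{ is attained at least twice}\}.$$

The second set is a polyhedral approximation of the first [AKNR]. We study how faithful it is, topologically and metrically.

Write $\mathbb T$ for the unit circle. If $\xi\notin\operatorname{Amoeba}(f)$, then $f$ has no zero on the torus $\{|\zeta_l|=e^{\xi_l}\}$. Its winding numbers along the $n$ coordinate circles form the *order* of $\xi$. We use three standard facts [GKZ, FPT, PR].

* The order is constant on each component of $\mathbb R^n\setminus\operatorname{Amoeba}(f)$, and it maps the components injectively into $\operatorname{Newt}(f)\cap\mathbb Z^n$.
* Every vertex of $\operatorname{Newt}(f)$ is the order of a component.
* A component whose order is an interior point of $\operatorname{Newt}(f)$ is bounded.

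The amoeba is *solid* if only vertices occur as orders. The polynomial is *maximally sparse* if every point of $A$ is a vertex of $\operatorname{Newt}(f)$.

### The topological question

**Conjecture (Passare–Rullgård; see [AIM] and [S, Conjecture 3.1]).** *Every maximally sparse polynomial has a solid amoeba.*

For maximally sparse $f$, the complement of $\operatorname{ArchTrop}(f)$ has exactly $t$ components, all unbounded. The conjecture says that the complement of the amoeba has the same number.

The conjecture is known when the Newton polytope is a simplex and, more generally, for supports of at most $2n$ points in general position [R]. It is supported by extensive experiments in low dimensions [K]. Proofs of the general case were announced by Nisse in 2007 and 2026 [Ni1, Ni2]. Our main result is that the conjecture is false.

**Theorem 1.** *For every $n\ge11$ there is a maximally sparse $f\in\mathbb Q[\zeta_1^{\pm1},\dots,\zeta_n^{\pm1}]$ such that $0$ is an interior point of $\operatorname{Newt}(f)$ and*

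$$f(\mathbb T^n)\cap(-\infty,0]=\emptyset .$$

*The complement of $\operatorname{Amoeba}(f)$ therefore has a bounded component, of order $0$, and the amoeba is not solid. For $n=11$ one can take $f$ with $2344$ terms.*

These properties survive small changes of the coefficients, so the conjecture also fails for smooth hypersurfaces. The only special result used in the proof is a theorem of Novik on neighborly polytopes, and it serves only to lower the dimension. Without it, formula (2) below is a fully explicit counterexample in $35$ variables.

Theorem 1 contradicts the main statements of [Ni1, Ni2]. In [Ni2], the proof of the stability theorem for Ronkin linearity domains takes the affine formula for the Ronkin function on a complement component and applies it along an entire ray. This presupposes that the component contains the ray, which a bounded component does not.

The failure can be made arbitrarily large.

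**Theorem 2.**

1. *For every $k\ge1$ and every finite $S\subset\mathbb Z^k$, some maximally sparse polynomial in $11+k$ variables has a bounded complement component of order $(0,b)$ for every $b\in S$. In particular, in $12$ variables the number of bounded components is unbounded.*
2. *For every $r\geq1$, some maximally sparse polynomial with $2344^r$ terms has at least $2345^r$ complement components. Thus the proportion of components accounted for by vertices can tend to zero.*

We do not decide the conjecture in dimensions $2\le n\le10$.

### The metric question

Avendaño, Kogan, Nisse and Rojas [AKNR] proved that every point of the amoeba is within distance $\log(t-1)$ of $\operatorname{ArchTrop}(f)$. In the opposite direction they obtained an upper bound $O(t^{7/2})$ and a lower bound $\log(t-1)$, and asked for the tight bound. Ergür, Paouris and Rojas [EPR] extended the upper bound to exponential sums. Anthony, Grant, Gritzmann and Rojas [AGGR, §1], who quote a bound $(2t-3)\log(t-1)$ from an earlier version of [AKNR], conjectured that the Hausdorff distance is $O(\log t)$. We prove this in a stronger form.

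**Theorem 3.** *Let $f$ have $t\ge2$ terms, in any number of variables. Every point of $\operatorname{ArchTrop}(f)$ can be moved into $\operatorname{Amoeba}(f)$ by changing a single coordinate by at most $\frac32\log t+\log2\pi$. Consequently, the supremum of the Hausdorff distance between the two sets, over all $f$ with $t$ terms, lies between $\log(t-1)$ and $\frac32\log t+\log 2\pi$.*

## 2. The counterexample

### 2.1. The idea

Suppose that $u$ is purely imaginary on the unit torus and that $\operatorname{Re}g>0$ at every zero of $u$ there. Then $u+\varepsilon g$ omits $(-\infty,0]$ for small $\varepsilon>0$. We need such a pair with no constant term and with all exponents in convex position. We build it in three steps.

1. In three variables we find a pair whose only defect is that three exponents of $u$ are midpoints of exponents of $g$.
2. Multiplying $u$ by $y-y^{-1}$ turns those exponents into vertices. It also creates new zeros at $y^2=1$, where we restore positivity by adding a Fejér kernel to $g$.
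3. The exponents of the Fejér kernel are collinear. Since $g$ matters only modulo $u$, we can trade them for exponents in convex position, after a small perturbation of $u$ in new variables.

### 2.2. Three variables

With indices modulo $3$, put

$$w=\sum_{l=1}^3\bigl(x_l+x_l^{-1}\bigr),\qquad G=-4\sum_{l=1}^3x_l\bigl(x_{l+1}+x_{l+1}^{-1}\bigr)-(x_1x_2x_3)^2 .$$

On $\mathbb T^3$ the function $w$ is real and $|G|\le25$.

**Lemma 4.** *If $x\in\mathbb T^3$ and $w(x)=0$, then $\operatorname{Re}G(x)\ge7/8$.*

*Proof.* Let $X_l=\operatorname{Re}x_l$ and $\tau_l=\arcsin X_l$. Then $x_l=e^{\pm i(\pi/2-\tau_l)}$, so

$$-(x_1x_2x_3)^2=e^{2iT},\qquad T=\pm\tau_1\pm\tau_2\pm\tau_3$$

for some choice of signs. Since $X_1+X_2+X_3=0$,

$$\operatorname{Re}G=-8(X_1X_2+X_2X_3+X_3X_1)+\cos2T=4(X_1^2+X_2^2+X_3^2)+\cos2T .$$

Let $\kappa$ be the largest of the three numbers $|X_l|$. The other two sum to $\kappa$. Hence

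$$4(X_1^2+X_2^2+X_3^2)\ge6\kappa^2 .$$

If $\kappa^2\ge\frac12$, this gives $\operatorname{Re}G\ge2$.

Suppose $\kappa^2\le\frac12$. The function $\arcsin$ is convex on $[0,1]$ and vanishes at $0$, so it is superadditive. Therefore $|2T|\le4\arcsin\kappa\le\pi$, and

$$\cos2T\ge\cos(4\arcsin\kappa)=1-8\kappa^2+8\kappa^4 .$$

It follows that

$$\operatorname{Re}G\ge1-2\kappa^2+8\kappa^4=\tfrac78+8\bigl(\kappa^2-\tfrac18\bigr)^2 .\qquad\blacksquare$$

### 2.3. A fourth variable

Put

$$v_j=\frac{13(32-j)}{256}\quad(1\le j\le31),\qquad V=\sum_{j=1}^{31}v_jy^{2j}.$$

For $y\in\mathbb T$, Fejér's identity gives

$$\operatorname{Re}V(y)=\frac{13}{16}\left(\frac1{32}\bigl|1+y^2+y^4+\dots+y^{62}\bigr|^2-1\right).$$

Thus

$$\operatorname{Re}V\ge-\frac{13}{16}\ \text{ on }\mathbb T,\qquad V(\pm1)=\sum_jv_j=25+\frac3{16}<26. \tag{1}$$

**Lemma 5.** *If $(x,y)\in\mathbb T^4$ and $|w(x)(y-y^{-1})|\le10^{-12}$, then $\operatorname{Re}\bigl(G(x)+V(y)\bigr)\ge1/32$.*

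*Proof.* One of the two factors has modulus at most $10^{-6}$.

Suppose first that $|y-y^{-1}|=|y^2-1|\le10^{-6}$. Then

$$|V(y)-V(1)|\le31\cdot26\cdot10^{-6}<\tfrac1{32}.$$

By (1) and $|G|\le25$, we get $\operatorname{Re}(G+V)\ge\frac3{16}-\frac1{32}$.

Suppose now that $|w(x)|\le10^{-6}$. If $w(x)\ne0$, some $X_l=\operatorname{Re}x_l$ has the same sign as $w(x)$. Move $x_l$ along its upper or lower half-circle until its real part is $X_l'=X_l-w(x)/2\in[-1,1]$. This gives a point $x'$ with $w(x')=0$. If $w(x)=0$, take $x'=x$.

The imaginary part of $x_l$ changes by at most $|X_l^2-X_l'^2|^{1/2}\le|w(x)|^{1/2}$. So $|x_l-x_l'|\le0.0011$. On the torus, $G$ is $18$-Lipschitz in each variable, whence $|G(x)-G(x')|<\frac1{32}$. By Lemma 4 and (1),

$$\operatorname{Re}(G+V)\ge\tfrac78-\tfrac1{32}-\tfrac{13}{16}=\tfrac1{32}.\qquad\blacksquare$$

### 2.4. The remaining variables

Choose $m_1,\dots,m_{31}\in\mathbb Z^d$ so that $M=\{\pm m_1,\dots,\pm m_{31}\}$ has $62$ elements, spans $\mathbb R^d$, and has the following two properties.

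* **(N1)** For all $m,m'\in M$ with $m'\ne-m$, including the case $m'=m$, there is a linear functional $\mu$ with $\mu(m)=\mu(m')=1$ and $\mu<1$ on $M\setminus\{m,m'\}$.
* **(N2)** Some linear functional is positive on all of $m_1,\dots,m_{31}$.

For $d=31$, the standard basis has these properties.

One can also take $d=7$. Novik [No, Theorem 1] constructs a centrally symmetric $d$-polytope with $2^{d-1}+2$ vertices in which any two non-antipodal vertices span an edge. For $d=7$ it has $33$ antipodal pairs of vertices. Keep $31$ pairs that span $\mathbb R^7$. They satisfy (N1), because the origin is interior to the polytope.

Two distinct non-antipodal vertices are linearly independent, so (N1) persists under small perturbations of the $m_j$. We may therefore make the $m_j$ rational, and then integral by scaling. Replacing some $m_j$ by $-m_j$ gives (N2).

### 2.5. The polynomial

Let $z=(z_1,\dots,z_d)$, $\delta=10^{-14}$ and $\varepsilon=10^{-20}$. Put

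$$W=\sum_{k=1}^{31}\bigl(z^{m_k}-z^{-m_k}\bigr),\qquad h=\sum_{j=1}^{31}v_j\,y^{2j}z^{m_j},\qquad u=w\cdot(y-y^{-1})+\delta W .$$

Our polynomial, in the $4+d$ variables $(x,y,z)$, is

$$\boxed{\,f=u+\varepsilon\bigl(G+V+\delta^{-1}hu\bigr).\,} \tag{2}$$

Its coefficients are rational.

**Proposition 6.** *The polynomial $f$ takes no value in $(-\infty,0]$ on $\mathbb T^{4+d}$.*

*Proof.* On the torus, $u$ is purely imaginary, and

$$|W|\le62,\qquad |h|\le26,\qquad |G+V|\le51 .$$

Consider a point of the torus where $f$ is real. Taking imaginary parts in (2) gives

$$|u|\le51\varepsilon+26\cdot10^{-6}|u|.$$

Hence $|u|\le52\varepsilon=52\cdot10^{-6}\,\delta$. It follows that

$$|w\cdot(y-y^{-1})|\le|u|+62\delta<10^{-12},$$

so Lemma 5 applies. Taking real parts in (2) gives

$$f\ge\varepsilon\left(\tfrac1{32}-26\cdot52\cdot10^{-6}\right)>0 .\qquad\blacksquare$$

## 3. Every exponent is a vertex

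Regroup (2) as

$$f=w\cdot(y-y^{-1})\Bigl(1+\frac\varepsilon\delta h\Bigr)+\varepsilon G+\delta W+\varepsilon(V+hW). \tag{3}$$

We have

$$hW=\sum_{j,k}v_jy^{2j}\bigl(z^{m_j+m_k}-z^{m_j-m_k}\bigr).$$

The terms $-v_jy^{2j}z^{m_j-m_k}$ with $k=j$ add up to $-V$. So the collinear terms of $V$ cancel in (3).

Write exponents as $(p;q;r)\in\mathbb Z^3\times\mathbb Z\times\mathbb Z^d$, and set $m_0=0$. The supports of $w$ and $G$ are

$$E=\{\pm e_1,\pm e_2,\pm e_3\},\qquad B=\{e_1\pm e_2,\ e_2\pm e_3,\ e_3\pm e_1,\ (2,2,2)\}.$$

After the cancellation, the four summands of (3) contribute the following exponents, each with a nonzero coefficient.

| Type | Exponent | Range | Number |
|---|---|---|---|
| I | $(a;\,2j\pm1;\,m_j)$ | $a\in E$, $0\le j\le31$ | $384$ |
| II | $(b;\,0;\,0)$ | $b\in B$ | $7$ |
| III | $(0;\,0;\,m)$ | $m\in M$ | $62$ |
| IV | $(0;\,2j;\,m_j+m)$ | $1\le j\le31$, $m\in M\setminus\{-m_j\}$ | $1891$ |

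**Proposition 7.** *These $2344$ exponents are distinct, and each is a vertex of their convex hull.*

*Proof.* We isolate each entry of the list by maximizing a sequence of linear functionals, keeping only the maximizers at each stage. This proves both assertions.

We need the following values of functionals $\langle\lambda,p\rangle$ on $B$ and $E$.

| $\lambda$ | $e_1{+}e_2$ | $e_1{-}e_2$ | $e_2{+}e_3$ | $e_2{-}e_3$ | $e_3{+}e_1$ | $e_3{-}e_1$ | $(2,2,2)$ | maximum on $E$ |
|---|---|---|---|---|---|---|---|---|
| $(3,0,-2)$ | $3$ | $3$ | $-2$ | $2$ | $1$ | $-5$ | $2$ | $3$, only at $e_1$ |
| $(-3,0,-2)$ | $-3$ | $-3$ | $-2$ | $2$ | $-5$ | $1$ | $-10$ | $3$, only at $-e_1$ |
| $(4,1,-3)$ | $\mathbf 5$ | $3$ | $-2$ | $4$ | $1$ | $-7$ | $4$ | $4$ |
| $(1,-1,0)$ | $0$ | $\mathbf 2$ | $-1$ | $-1$ | $1$ | $-1$ | $0$ | $1$ |
| $(1,1,1)$ | $2$ | $0$ | $2$ | $0$ | $2$ | $0$ | $\mathbf 6$ | $1$ |

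These functionals vanish on types III and IV. Both $E$ and $B$ are invariant under cyclic permutation of the coordinates.

*Type I.* Fix $(a;2j\pm1;m_j)$. By cyclic symmetry we may assume $a=\pm e_1$. Maximize the functional in the corresponding one of the first two rows. What remains is the set of type I entries with this $a$, together with at most two entries of type II.

By (N1) if $j\ge1$, and by (N2) if $j=0$, some linear functional has $m_j$ as its unique maximizer in $\{m_0,\dots,m_{31}\}$. Apply it to $r$. What remains is the pair $(a;2j\pm1;m_j)$ and, only when $j=0$, possibly some entries of type II. The latter have $q=0$. Maximizing $q$ or $-q$ now isolates the chosen entry.

*Type II.* The last three rows and their cyclic permutations isolate all seven entries.

*Type III.* Fix $m\in M$, and take $\mu$ from (N1) with $m'=m$. Since $M=-M$, we have $|\mu|\le1$ on $M$. Consider the functional

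$$-q+\tfrac32\mu(r).$$

It equals $\frac32$ at $(0;0;m)$ and is smaller at the other entries of type III. On type I it is at most $1$ when $j=0$, and at most $-1+\frac32$ when $j\ge1$. On type II it is $0$. On type IV it is at most $-2+3=1$. So it isolates $(0;0;m)$.

*Type IV.* Fix $(0;2j;m_j+m)$, and take $\mu$ from (N1) for the pair $m_j,m$. The functional $\mu(r)$ is at most $1$ on types I–III. Its maximum is $2$, attained exactly at the entries

$$(0;2j';m_{j'}+m')\qquad\text{with } m_{j'},m'\in\{m_j,m\}.$$

At most two values of $j'$ occur, and one of them is $j$. Maximizing $q$ or $-q$ selects $j'=j$. This leaves $(0;2j;2m_j)$ and $(0;2j;m_j+m)$. If $m=m_j$, this is a single entry. Otherwise these are two distinct points, and one more functional isolates the chosen one. $\blacksquare$

**Proof of Theorem 1.** Take $d=7$. By Proposition 7, $f$ is a maximally sparse polynomial with $2344$ terms in $11$ variables.

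Its support contains the points $(a;\pm1;0)$ for $a\in E$ and $(0;0;m)$ for $m\in M$. These form a centrally symmetric set spanning $\mathbb R^{11}$. Hence $0$ is an interior point of $\operatorname{Newt}(f)$.

By Proposition 6, $f$ has no zero on $\mathbb T^{11}$, and the principal logarithm of $f$ is continuous there. So the origin lies outside the amoeba and has order $0$. Its component is bounded, and its order is not a vertex.

For $n>11$, take

$$f+\eta\sum_{l=12}^n\bigl(\zeta_l+\zeta_l^{-1}\bigr)$$

with a small rational $\eta>0$. Its support is the vertex set of an iterated bipyramid over $\operatorname{Newt}(f)$, with $0$ in the interior. Since $f(\mathbb T^{11})$ is compact, the new polynomial still omits $(-\infty,0]$ on the torus when $\eta$ is small enough. $\blacksquare$

## 4. Many holes: proof of Theorem 2

Let $f$ be the polynomial above in $11$ variables, and let $A$ be its support.

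(1) Choose a finite set $S'\subset\mathbb Z^k$ containing $S$, with $S$ in the interior of $\operatorname{conv}S'$. Choose an integer $R$ such that $n_b=R-|b|^2\ge1$ for all $b\in S'$. For $L>0$ define

$$F(\zeta,\omega)=\sum_{b\in S'}e^{-L|b|^2}\,f(\zeta_1^{n_b},\dots,\zeta_{11}^{n_b})\,\omega^b .$$

Its exponents are the points $(n_ba,b)$ with $a\in A$ and $b\in S'$.

Fix one of them. Since $a$ is a vertex of $\operatorname{Newt}(f)$ and $0$ is an interior point, there is a linear functional $\lambda$ with $\lambda(a)=1$ and $\lambda<1$ on $A\setminus\{a\}$. For any exponent $(n_{b'}a',b')$,

$$\lambda(n_{b'}a')+2\langle b,b'\rangle\le R+|b|^2-|b-b'|^2\le R+|b|^2 .$$

Equality holds throughout exactly when $a'=a$ and $b'=b$. So $F$ is maximally sparse.

Now fix $b\in S$, and consider the torus $\zeta\in\mathbb T^{11}$, $|\omega_l|=e^{2Lb_l}$. There the summand indexed by $b'$ has modulus

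$$e^{L(|b|^2-|b-b'|^2)}\,\bigl|f(\zeta_1^{n_{b'}},\dots,\zeta_{11}^{n_{b'}})\bigr| .$$

Choose $L$ so that $e^L\min_{\mathbb T^{11}}|f|>|S'|\max_{\mathbb T^{11}}|f|$. Then the summand indexed by $b$ strictly dominates the sum of all the others. Hence $F$ has no zero on this torus and has the same winding numbers as that summand, namely $(0,b)$.

Finally, $\operatorname{Newt}(F)$ contains $\operatorname{Newt}(f)\times\operatorname{conv}S'$, because $0\in\operatorname{Newt}(f)$ and every $n_{b'}\ge1$. So $(0,b)$ is an interior point, and the component of this order is bounded.

(2) Multiply $r$ copies of $f$ in disjoint sets of variables. The support $A^r$ is the vertex set of $\operatorname{Newt}(f)^r$. The complement of the amoeba is $(\mathbb R^{11}\setminus\operatorname{Amoeba}(f))^r$, and each factor has at least $2345$ components. $\blacksquare$

## 5. The logarithmic distance bound

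The following lemma says that a sparse polynomial with no zeros on a wide annulus behaves like a monomial on the central circle, whatever its degree.

**Lemma 8.** *Let $0<\rho<1$. Let $\varphi$ be a Laurent polynomial in one variable, with at most $t$ terms and with no zero in $\rho\le|z|\le\rho^{-1}$. Let $\nu$ be its winding number on $\mathbb T$. Then*

$$\left|\frac{z\varphi'(z)}{\varphi(z)}-\nu\right|\le\frac{2\pi(t-1)\rho}{(1-\rho)^4}\qquad(z\in\mathbb T).$$

*Proof.* On a neighborhood of the annulus, write $\varphi=z^\nu e^{\psi}$ with $\psi=\sum_{m\in\mathbb Z}\psi_mz^m$ holomorphic.

We first bound the variation of the argument along a ray. This estimate is due to Voorhoeve (see [EPR, §2]), and we include a proof. Fix $\theta$. For all but at most one $\alpha\in[0,\pi)$, the function

$$r\mapsto\operatorname{Im}\bigl(e^{-i\alpha}\varphi(re^{i\theta})\bigr)$$

is a nonzero real Laurent polynomial with at most $t$ terms. By Descartes' rule it has at most $t-1$ positive zeros. So $\arg\varphi(re^{i\theta})\equiv\alpha\pmod\pi$ for at most $t-1$ values of $r\in[\rho,\rho^{-1}]$. Integrating this count over $\alpha$ shows that the total variation of $r\mapsto\operatorname{Im}\psi(re^{i\theta})$ on $[\rho,\rho^{-1}]$ is at most $\pi(t-1)$.

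Consequently the functions

$$D_\pm(\theta)=\operatorname{Im}\psi(\rho^{\mp1}e^{i\theta})-\operatorname{Im}\psi(e^{i\theta})$$

satisfy $|D_+|+|D_-|\le\pi(t-1)$. For $m\ge1$, their Fourier coefficients are given by

$$\begin{aligned}2i\,\widehat D_+(m)&=(\rho^{-m}-1)\,\psi_m+(1-\rho^m)\,\overline{\psi_{-m}},\\ -2i\,\widehat D_-(m)&=(1-\rho^m)\,\psi_m+(\rho^{-m}-1)\,\overline{\psi_{-m}}.\end{aligned}$$

Apply the reverse triangle inequality to each line and add. This gives

$$(\rho^{-m}-2+\rho^m)\bigl(|\psi_m|+|\psi_{-m}|\bigr)\le2|\widehat D_+(m)|+2|\widehat D_-(m)|\le2\pi(t-1).$$

Also $\rho^{-m}-2+\rho^m=\rho^{-m}(1-\rho^m)^2\ge\rho^{-m}(1-\rho)^2$. Hence, on $\mathbb T$,

$$|z\psi'(z)|\le\frac{2\pi(t-1)}{(1-\rho)^2}\sum_{m\ge1}m\rho^m=\frac{2\pi(t-1)\rho}{(1-\rho)^4}.$$

Since $z\varphi'/\varphi-\nu=z\psi'$, the lemma follows. $\blacksquare$

**Proof of Theorem 3.** After rescaling $f$ and the variables, we may assume that the given point of $\operatorname{ArchTrop}(f)$ is $0$, that all $|c_a|\le1$, and that $|c_b|=|c_{b'}|=1$ for two distinct exponents $b,b'$. Reorder the variables so that $b_1\ne b_1'$. Put

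$$\rho=\frac1{2\pi t^{3/2}},\qquad\eta=\frac{2\pi(t-1)\rho}{(1-\rho)^4}.$$

Since $(1-\rho)^4\ge1-4\rho>1-1/t$, we have

$$\eta\sqrt t=\frac{1-1/t}{(1-\rho)^4}<1 .$$

Suppose that $f$ has no zero with $\rho\le|\zeta_1|\le\rho^{-1}$ and $\zeta_2,\dots,\zeta_n\in\mathbb T$. By continuity, the winding number $\nu$ of $f$ in $\zeta_1$ does not depend on $\zeta_2,\dots,\zeta_n$. Lemma 8 gives

$$\left|\zeta_1\frac{\partial f}{\partial\zeta_1}-\nu f\right|\le\eta|f|\qquad\text{on }\mathbb T^n .$$

At least one of the integers $b_1,b_1'$ differs from $\nu$. Parseval's identity therefore yields

$$1\le\sum_{a\in A}(a_1-\nu)^2|c_a|^2\le\eta^2\sum_{a\in A}|c_a|^2\le\eta^2t<1,$$

a contradiction. So the amoeba contains a point $(s,0,\dots,0)$ with

$$|s|\le\log(1/\rho)=\tfrac32\log t+\log2\pi .$$

In the other direction, every point of the amoeba is within $\log(t-1)$ of $\operatorname{ArchTrop}(f)$ by [AKNR]. This proves the upper bound on the Hausdorff distance. The lower bound comes from their example $(1+\zeta_1)^{t-1}$, whose amoeba is $\{0\}$ and whose Archimedean tropical variety contains $\log(t-1)$. $\blacksquare$
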